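# Exact and exponentially convergent sampling of the isothermal-isobaric ensemble with a fully flexible cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Langevin algorithm for the isothermal-isobaric ensemble with a fully flexible cell is presented that has no time-step bias and converges exponentially fast. Both properties are proved for Lennard-Jones-type interactions at every particle number, temperature, positive pressure and time step. The algorithm adds a force cap and a Metropolis test to the Trotter integrator of Cajahuaringa and Antonelli, and it uses one force evaluation per step. The underlying Langevin equations are also shown to be exponentially ergodic. Convergence holds when cells that generate the same lattice are identified, and this is necessary: otherwise the cell matrix grows exponentially with probability one. Finally, a single pressure-switching run of $n$ steps gives the Gibbs free energy along an isotherm with bias and variance of order $1/n$, at any fixed time step.

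## I. INTRODUCTION

Crystals are usually studied at fixed pressure and temperature, and their structural transitions change both the size and the shape of the unit cell. Molecular dynamics in the isothermal-isobaric (NPT) ensemble therefore treats the cell as a dynamical variable, following Andersen [1], Parrinello and Rahman [2], and Martyna, Tobias and Klein [3].

Langevin thermostats were coupled to the volume by Feller et al. [4] and to the flexible cell in Refs. [5,6]. Cajahuaringa and Antonelli (CA) [7] derived a symmetric Trotter integrator in which all elements of the cell matrix evolve, and used it to compute Gibbs free energies along isotherms. Later developments include stochastic cell rescaling [8], the "middle" splitting [9] and barostats with restricted cell motion [10].

The theoretical support for these methods is that the NPT density is a stationary solution of the continuous equations. Li and Peng [11] go further for a cubic box and nonsingular potentials, proving well-posedness and invariance and giving a second-order scheme. None of this establishes convergence to the ensemble, and the discretized schemes carry a time-step error. We know of no convergence theorem for a flexible-cell barostat, in either continuous or discrete time.

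Without a barostat, exponential ergodicity of Langevin dynamics with singular forces was proved by Herzog and Mattingly [12] and by Lu and Mattingly [13], and Journel [14] analyzed the bias of a discretization. A flexible cell brings new difficulties. The space of cell shapes is not compact. The cell can become so thin that a particle interacts with arbitrarily many of its own images. Chains of compressed particles can also wrap around the cell, so that the forces on the particles cancel at arbitrarily high energy.

In this work we overcome these difficulties. The main result, Theorem 2, is an explicit flexible-cell algorithm that converges exponentially to the exact ensemble at every time step. The central step is the construction of a bounded motion of particles and cell that dilates all close pairs at once, while reducing the volume when it is large.

The ingredients of the algorithm are known. They are the Metropolis test with momentum reversal [15], which has constant-pressure precedents [16], the truncation of forces [17], and the freedom to change the cell basis [19,20]. The forms of our Lyapunov functions follow Refs. [12,13] in continuous time and Ref. [18] in discrete time. What is new is the geometric estimates of Lemmas 2–4 and the convergence theorems that follow from them.

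Section II defines the ensemble and the dynamics, and Sec. III gives the algorithm. Section IV treats free energies, and Sec. V shows what happens if the cell basis is never changed. Section VI concludes. The appendices contain the convergence proofs.

## II. EQUATIONS OF MOTION

Consider $N\ge1$ particles of unit mass in $d\ge2$ dimensions, at inverse temperature $\beta$ and pressure $P>0$. A configuration is $q=(h,r_1,\dots,r_N)$, with volume $V=\det h>0$ and lattice $\Lambda=h\mathbb Z^d$. Its *separations* are the vectors
$$x=r_i-r_j-hn,\qquad n\in\mathbb Z^d,$$
indexed by all triples $(i,j,n)$ other than $(i,i,0)$. A *collision* is a vanishing separation. The potential energy, including self-images, is $U=\frac12\sum_x\varphi(|x|)$.

**Assumption.** The function $\varphi$ is $C^1$ on $(0,\infty)$, and for some $\alpha>d$ and $c_0,\eta>0$,
$$\lim_{r\to0}r^{\alpha+1}\varphi'(r)=-\alpha c_0,\qquad |\varphi(r)|+r|\varphi'(r)|\le Cr^{-d-\eta}\quad(r\ge1).\tag{1}$$

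For $d=2,3$ this covers the full Lennard-Jones potential, its $C^1$ truncations, and the double-well potential simulated by CA. By Lemma 1, $U$ is bounded below, and we add a constant so that $U\ge0$.

Throughout, $P$ lies in a fixed interval $[P_-,P_+]\subset(0,\infty)$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on this interval and on the other parameters, but not on the state unless we say so.

The velocity is $\xi=(v_1,\dots,v_N,A)$, where the strain rate $A=p_g/W_g$ is a symmetric matrix and $W_g>0$ is the barostat mass. Velocities form a Euclidean space $\Xi$ with norm $|\xi|^2=\sum_i|v_i|^2+W_g\operatorname{tr}A^2$. Put
$$\Phi=U+PV,\qquad K=\tfrac12|\xi|^2,\qquad H=K+\Phi .$$
The flexible-cell equations of CA are
$$\dot r_i=v_i+Ar_i,\qquad \dot h=Ah,\tag{2}$$
$$d\xi=[F(q)+B(\xi)-\Gamma\xi]\,dt+\sqrt{2\Gamma/\beta}\,d\mathcal B_t .\tag{3}$$
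Here $\Gamma$ multiplies the $v_i$ by $\gamma>0$ and $A$ by $\gamma_b>0$. The components of $F$ and $B$ are
$$F_i=-\frac{\partial U}{\partial r_i},\qquad W_gF_A=-\frac12\sum_x\varphi'(|x|)\frac{xx^T}{|x|}-PVI,$$
$$B_i=-\Big(A+\frac{\operatorname{tr}A}{dN}I\Big)v_i,\qquad W_gB_A=\sum_i\Big(v_iv_i^T+\frac{|v_i|^2}{dN}I\Big).$$
If $D_\xi$ denotes differentiation along Eq. (2), then
$$\langle F,\xi\rangle=-D_\xi\Phi,\qquad\langle B(\xi),\xi\rangle=0 .\tag{4}$$

The noise $\mathcal B_t$ is standard Brownian motion *in the norm of* $\Xi$. Off-diagonal entries of $A$ therefore receive half the variance of diagonal ones. Giving them equal variance would thermostat the shear modes at twice the temperature.

The reference measure is $m(dq)=V^{1-d}\,dh\,dr$ [3]. The divergence of Eq. (2) with respect to $m$ is $(N+1)\operatorname{tr}A$, and the divergence of $B$ in $\xi$ is $-(N+1)\operatorname{tr}A$. Hence the frictionless, noiseless motion preserves both $H$ and $m(dq)\,d\xi$.

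The physical state is unchanged by $r_i\to r_i+hn_i$ and by a change of basis $h\to hg$ with $g\in SL(d,\mathbb Z)$. The equations and $m$ respect these operations. Let $\tilde X$ be the space of collision-free states $z=(q,\xi)$, and let $X$ be its quotient by these operations. On $X$ define
$$\mu_P=Z(P)^{-1}e^{-\beta H}\,m(dq)\,d\xi,\qquad G(P)=-\beta^{-1}\ln Z(P).\tag{5}$$

The normalization $Z(P)$ is finite. Indeed, $V^{1-d}dh$ is a constant times $dV$ times Haar measure on $SL(d,\mathbb R)$, and $SL(d,\mathbb R)/SL(d,\mathbb Z)$ has finite Haar volume [21]. Thus $Z(P)\le C\int_0^\infty V^Ne^{-\beta PV}dV$. If bases are not identified, every state is counted infinitely often and the flexible-cell density cannot be normalized.

For a signed measure $\sigma$ and a weight $\Theta\ge1$, write $\|\sigma\|_\Theta=\int\Theta\,d|\sigma|$.

**Theorem 1.** *Suppose also that $U$ is $C^\infty$ away from collisions. From every $z\in X$, the solution of Eqs. (2)–(3) exists for all time, and its law $p_t(z,\cdot)$ satisfies*
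$$\|p_t(z,\cdot)-\mu_P\|_{1+H}\le Ce^{-ct}\,(1+H(z)).$$

The proof is in Appendix C. The extra smoothness holds for the full Lennard-Jones potential and for $C^\infty$ cutoffs. It is not needed for the algorithm.

## III. INTEGRATING THE EQUATIONS OF MOTION

### A. The algorithm

Fix any $\Delta t>0$ and any cap $0<F_{\max}<\infty$, and set
$$\tilde F=F/\max(1,|F|/F_{\max}).$$
At collisions put $\tilde F=0$ and $H=\infty$. Consider three flows, in each of which the variables not being evolved are held fixed:

- (a) $\dot A=\tilde F_A(q)+B_A(v)$;
- (b) $\dot v_i=\tilde F_i(q)+B_i(\xi)$;
- (c) Eq. (2).

Each flow is linear with constant coefficients and is solved by diagonalizing $A$, as in CA. In particular, flow (c) over a time $\Delta t$ is the map $T_{\Delta tA,w}$, where
$$T_{A,w}\,q=(e^Ah,\;e^Ar_i+w_i),\qquad w_i=\int_0^{\Delta t}e^{tA}v_i\,dt .\tag{6}$$
Let $\Psi$ be the composition (a)(b)(c)(b)(a), with time $\Delta t$ for (c) and $\Delta t/2$ for the others. One step of the algorithm is:

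1. Set $\xi\leftarrow e^{-\Gamma\Delta t/2}\xi+[(1-e^{-\Gamma\Delta t})/\beta]^{1/2}\mathcal R$, with $\mathcal R$ a standard Gaussian vector in $\Xi$.
2. With probability $\min\{1,e^{-\beta[H(\Psi z)-H(z)]}\}$, set $z\leftarrow\Psi z$. Otherwise set $\xi\leftarrow-\xi$.
3. Repeat step 1 with a new $\mathcal R$.
4. Optionally, replace $h$ by a reduced, positively oriented basis of $\Lambda$ and wrap the particles into the cell.

Step 4 is the identity on $X$, so any reduction rule gives the same Markov kernel $Q_P$ on $X$. When the cap is inactive and the move is accepted, steps 1–3 are the CA step with the noise normalized as in Sec. II. Forces and energy are evaluated once per step.

### B. Exactness and convergence

**Theorem 2.** *Assume Eq. (1). For every $\Delta t>0$ and $0<F_{\max}<\infty$, the measure $\mu_P$ is invariant under $Q_P$. For every sufficiently small $b>0$ there are $C<\infty$ and $\rho<1$ such that, for all $z\in X$, $n\ge0$ and $P\in[P_-,P_+]$,*
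$$\|Q_P^n(z,\cdot)-\mu_P\|_{e^{bH}}\le C\rho^n e^{bH(z)}.\tag{7}$$

In particular, time averages of integrable observables converge almost surely to their exact NPT values from every initial state [30].

*Proof of invariance.* Flow (a) preserves $m(dq)\,d\xi$. Each half step of (b) multiplies this measure by $e^{-(N+1)\Delta t\operatorname{tr}A/2}$, and (c) multiplies it by $e^{(N+1)\Delta t\operatorname{tr}A}$. Since $A$ is constant during (b)(c)(b), the factors cancel.

Each flow is reversed by $\xi\to-\xi$, and the composition is symmetric. Thus $\Psi$ followed by velocity reversal is a measure-preserving involution. Step 2 is the Metropolis rule for this involution, followed by a velocity reversal, so it preserves $\mu_P$. Steps 1 and 3 preserve the Gaussian velocity law. ∎

The bound (7) is proved in Appendix B. A Metropolis test alone would not give it, for a reason familiar from Ref. [17].

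**Proposition 1.** *Without the cap, there is no $\rho<1$ such that $\|Q_P^n(z,\cdot)-\mu_P\|_1\le C(z)\rho^n$ for all $z$ and $n$.*

*Proof.* Given $\varepsilon>0$, choose $R$ so large that a thermostat step keeps $|\xi|\le R$ with probability at least $1-\varepsilon$.

Shrink a fixed configuration by a factor $t\to0$. With $S$ as in Appendix A, we have $S\ge ct^{-\alpha}$, and so $V\ge cS^{-d/\alpha}$. For $|\xi|\le R$, Lemma 1 gives $H\le CS$ and $\operatorname{tr}F_A\ge cS$. Since $\operatorname{tr}B_A\ge0$, the proposed volume is at least $cS^{-d/\alpha}e^{cS}$. The acceptance probability is therefore below $\varepsilon$ for small $t$.

The configuration then stays fixed for $n$ steps with probability at least $(1-\varepsilon)^{3n}$. A single configuration has $\mu_P$-measure zero, so $\rho\ge(1-\varepsilon)^3$ for every $\varepsilon$. ∎

## IV. FREE ENERGY METHODS

Since $G'(P)=\langle V\rangle_P$, the Gibbs free energy along an isotherm can be estimated by changing the pressure slowly. This is CA's version of adiabatic switching [22].

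Take $P_0,P_*\in[P_-,P_+]$, and put $\delta=(P_*-P_0)/n$ and $P_k=P_0+k\delta$. Generate $z_k$ from $z_{k-1}$ by one step of $Q_{P_k}$, and define
$$\hat G_k=\delta\sum_{j=0}^{k-1}V(z_j),\qquad \Delta G_k=G(P_k)-G(P_0).$$

**Theorem 3.** *For every time step and every initial state $z_0$, there is $C=C(z_0)$, independent of $n$, such that*
$$\max_{k\le n}|\mathbb E\hat G_k-\Delta G_k|\le \frac Cn,\qquad \max_{k\le n}\operatorname{Var}\hat G_k\le \frac Cn .$$

Thus the error tends to zero without sending $\Delta t$ to zero, and no initial equilibration is required.

*Proof.* Write $H_P$ for $H$ at pressure $P$. Let
$$\Theta_k=\exp(b_kH_{P_k}),\qquad b_k=b\min(1,P_0/P_k),$$
with $b$ small and fixed. These weights are nonincreasing in $k$. For decompression this is clear. For compression it follows from $b_kH_{P_k}=bP_0[(K+U)/P_k+V]$.

Lemma 6 therefore gives $Q_{P_k}\Theta_k\le\lambda\Theta_{k-1}+C$ with $\lambda<1$, and the same bound for $\Theta_k^2$. Hence $\mathbb E\,\Theta_k(z_k)^2\le C$. Applying Lemmas 5 and 7 to blocks of seven steps gives
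$$\|\sigma Q_{P_{j+1}}\cdots Q_{P_k}\|_{\Theta_k}\le C\rho^{k-j}\|\sigma\|_{\Theta_j}\tag{8}$$
for every $\sigma$ of total mass zero.

Let $\nu_k$ be the law of $z_k$. Invariance gives
$$\nu_k-\mu_{P_k}=(\nu_0-\mu_{P_0})Q_{P_1}\cdots Q_{P_k}+\sum_{j=1}^k(\mu_{P_{j-1}}-\mu_{P_j})Q_{P_j}\cdots Q_{P_k}.$$
We have $\partial_P\mu_P=-\beta(V-\langle V\rangle_P)\mu_P$, and $\Theta_j\le e^{\beta H_P/2}$ for small $b$. Hence $\|\mu_{P_{j-1}}-\mu_{P_j}\|_{\Theta_{j-1}}\le C|\delta|$. Since $V\le C\Theta_k$, Eq. (8) yields
$$|\mathbb EV(z_k)-\langle V\rangle_{P_k}|\le C(\rho^k+|\delta|).$$
Summing proves the bias bound, because $\langle V\rangle_P$ is Lipschitz in $P$ and its Riemann sum has error $O(\delta)$.

For the variance, apply Eq. (8) to $\sigma=(V-\mathbb EV(z_j))\nu_j$. Its norm is at most $C\,\mathbb E\,\Theta_j(z_j)^2\le C$. Thus $|\operatorname{Cov}(V(z_j),V(z_k))|\le C\rho^{k-j}$ for $j\le k$, and $\operatorname{Var}\hat G_k\le Cn\delta^2$. ∎

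If $z_0$ is drawn from $\mu_{P_0}$, Jarzynski's identity [23] also holds with no time-step correction: $\mathbb Ee^{-\beta\hat G_k}=e^{-\beta\Delta G_k}$ for every $k$. This is because multiplication by $e^{-\beta\delta V}$ turns $Z(P_j)\mu_{P_j}$ into $Z(P_{j+1})\mu_{P_{j+1}}$, which $Q_{P_{j+1}}$ preserves.

## V. ILLUSTRATION: THE CELL WITHOUT BASIS REDUCTION

The scheme of CA never changes the cell basis. The next theorem shows that such a cell matrix has no limiting distribution, although the lattice that it generates does.

**Theorem 4.** *Run the dynamics of Theorem 1, or the algorithm of Theorem 2, without changing the basis. Let $h_n$ be the cell at time $n$, or at step $n$. There is $c>0$ such that, from every initial state and with probability one,*
$$\|h_n\|\ge e^{cn}\quad\text{and}\quad\det h_n\le n^2\qquad\text{for all large }n.$$

*Proof.* Theorems 1 and 2 give $\sup_n\mathbb EH(z_n)<\infty$. By the Borel–Cantelli lemma and Lemma 1, eventually $\det h_n\le n^2$ and the shortest lattice vector has length $\ell_n\ge n^{-2/\alpha}$.

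Observe the process every two time units, or every seven steps. The remaining indices are handled by starting later. Wrap the particles, and choose a Borel fundamental domain for $SL(d,\mathbb Z)$ containing a neighborhood of the point $z^*$ of Lemma 7. Write the $n$th observed state as $z_ng_n$, with $z_n$ in this domain and $g_n\in SL(d,\mathbb Z)$.

The evolution commutes with changes of basis. So, conditionally on the whole sequence $(z_n)$, the increments $g_{n+1}g_n^{-1}$ are independent, with laws $\kappa_{z_n,z_{n+1}}$ that depend only on the two indicated states.

Let $\mathcal S$ consist of $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$, its transpose and their inverses, padded by the identity if $d>2$. The first two matrices generate a free group. By Kesten's theorem [24], convolution with the uniform law on $\mathcal S$ has norm $\sqrt3/2$ on $\ell^2$ of this group. Decomposing into cosets gives the same norm on $\ell^2(SL(d,\mathbb Z))$.

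Put $u(z,z')=4\min_{g\in\mathcal S}\kappa_{z,z'}(g)$. Convolution with $\kappa_{z,z'}$ has norm at most $1-u+u\sqrt3/2\le e^{-u/8}$. Lemma 7, applied to the four elements of $\mathcal S$, shows that $u$ has positive stationary mean. By the ergodic theorem [30], there is a constant $c_1>0$ such that, almost surely for large $n$,
$$\max_g\ \mathbb P\big(g_n=g\mid(z_j)_{j\ge0}\big)\le e^{-2c_1n}.$$

A packing argument shows that the lattice has at most $(1+2R/\ell_n)^{d^2}$ bases of operator norm at most $R$. For $R=e^{c_1n/d^2}$, the conditional probability that $\|h_n\|\le R$ is therefore at most a polynomial in $n$ times $e^{-c_1n}$. The Borel–Cantelli lemma completes the proof. ∎

We give no numerical lower bound on $c$. For a cold crystal it may be far too small to observe, so the theorem does not conflict with the simulations of CA.

## VI. CONCLUSIONS

The CA integrator, with a force cap and a Metropolis test, converges exponentially to the exact flexible-cell NPT ensemble at any time step. The same geometric estimates prove exponential ergodicity of the continuous equations and bound the error of pressure switching. The cap and the identification of cell bases cannot be omitted, by Proposition 1 and Theorem 4. Theorems 1–3 also hold for isotropic volume fluctuations (Appendix D).

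These results are analytical, and no simulations were performed. The rates depend on $N$, the thermodynamic state and $\Delta t$, and they may be very slow near a first-order transition. Theorem 3 concerns the equilibrium free energy, not the metastable branches of individual phases. Coulomb and many-body interactions are not covered.

## APPENDIX A: GEOMETRY OF PERIODIC CONFIGURATIONS

Define $S(q)=\sum_{|x|\le1}|x|^{-\alpha}$. Let $n(R)$ be the number of triples $(i,j,n)$ with $|x|\le R$, now including the $N$ trivial ones. We write $o(S)$ for a quantity whose absolute value is at most $\varepsilon S+C_\varepsilon$ for every $\varepsilon>0$, uniformly in $q$. The first lemma is a periodic form of the usual stability estimate [25].

**Lemma 1.** *We have $n(2)=o(S)$, and*
$$U=\tfrac12c_0S+o(S),\qquad\sum_{|x|\le1}|x|\varphi'(|x|)=-\alpha c_0S+o(S),\qquad\sum_{|x|>1}|x|\,|\varphi'(|x|)|=o(S).$$
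*The sublevel sets of $H$ are compact in $X$.*

*Proof.* Let $\chi$ be the indicator of the centered ball of radius $\delta/2$, and let $\omega$ be its volume. Put $f(y)=\sum_{i,n}\chi(y-r_i-hn)$. Its autocorrelation over one cell is
$$J(u)=\int_{\rm cell}f(y)f(y+u)\,dy=\sum_{i,j,n}(\chi*\chi)(u+r_i-r_j-hn).$$
Cauchy–Schwarz gives $J(u)\le J(0)\le\omega\, n(\delta)$. The integral of $J$ over $|u|\le R+\delta$ is at least $\omega^2n(R)$. Hence
$$n(R)\le(4R/\delta)^d\,n(\delta)\qquad(R\ge\delta).$$

For $\delta\le1$ we have $n(\delta)\le N+\delta^\alpha S$. Since $\alpha>d$, taking $\delta$ small gives $n(2)=o(S)$. Summing over dyadic shells gives $\sum_{|x|>1}|x|^{-d-\eta}\le Cn(1)=o(S)$. The three estimates now follow from Eq. (1), which also implies $r^\alpha\varphi(r)\to c_0$ as $r\to0$.

A bound on $H$ bounds $|\xi|$, $V$ and $S$. It therefore bounds all separations from below, including the nonzero lattice vectors. By Mahler's criterion [21], lattices with bounded volume and no short vectors form a relatively compact set. Compactness of the sublevel sets follows. ∎

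**Lemma 2.** *There are a constant $V_1$ and a bounded velocity field $Y(q)=(v^Y,A^Y)\in\Xi$, invariant under the identifications defining $X$, with these properties:*

1. *$v_i^Y-v_j^Y+A^Yx=x$ for every separation $x=r_i-r_j-hn$ with $|x|\le1$.*
2. *$\operatorname{tr}A^Y\le-1$ whenever $V\ge V_1$.*
3. *Along Eq. (2) with continuous $\xi(t)$, the field $Y$ is locally Lipschitz in time, and $|\dot Y|\le C|\xi|$ almost everywhere.*

*Proof.* The dilation $(0,I)$ has property 1. We add to it a motion that closes empty slabs without changing any short separation.

Let $\lambda^*$ be the length of a shortest nonzero vector of the dual lattice $h^{-T}\mathbb Z^d$. Minkowski's theorem [21] gives $\lambda^*\le\sqrt d\,V^{-1/d}$. For a nonzero dual vector $k$ with $|k|\le2\lambda^*$, put $e=k/|k|$ and $L=1/|k|$. Then $e\cdot\Lambda\subset L\mathbb Z$. Choose $V_0$ so that $L>10N$ for all such $k$ whenever $V\ge V_0$.

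For $V\ge V_0$, let $s_{ij}\in(-L/2,L/2]$ be $e\cdot(r_i-r_j)$ modulo $L$. Give the link $ij$ the weight $\min\{1,(2-|s_{ij}|)_+\}$. Let $c_{ij}$ be the maximum, over chains of distinct particles from $i$ to $j$, of the smallest link weight in the chain, with $c_{ii}=1$. If $c_{ij}>0$, then $|s_{ij}|<2N$. Define
$$y_i=\frac{\sum_jc_{ij}s_{ij}}{\sum_jc_{ij}},\qquad |y_i|\le2N .\tag{9}$$

Suppose that $i$ and $i'$ have a separation $x$ with $|x|\le1$, allowing $i=i'$. Then $s_{ii'}=e\cdot x$ and their link has weight one, so $c_{ij}=c_{i'j}$ for all $j$. Whenever $c_{ij}>0$, the numbers $s_{ij}-s_{i'j}$ and $s_{ii'}$ are congruent modulo $L$ and differ by at most $4N+1<L$, so they are equal. Hence $y_i-y_{i'}=e\cdot x$.

The velocity $Y_k=(y_1e,\dots,y_Ne,-ee^T)$ therefore leaves every such $x$ stationary, and its strain rate has trace $-1$. Set
$$Y=(0,I)+(d+1)\,\zeta(V)\,\frac{\sum_{k\ne0}\omega_kY_k}{\sum_{k\neq0}\omega_k},$$
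where $\omega_k=(2-|k|/\lambda^*)_+$ and $\zeta(V)=\min\{1,(V/V_0-1)_+\}$. Boundedness and properties 1 and 2 follow, with $V_1=2V_0$.

Along Eq. (2) we have $\dot k=-Ak$ and $\frac d{dt}[k\cdot(r_i-r_j)]=k\cdot(v_i-v_j)$. Thus $e$, $\ln|k|$, $\ln\lambda^*$ and $\zeta(V)$ change at rates at most $C|\xi|$. Also
$$|\dot s_{ij}|\le|v_i-v_j|+|s_{ij}|\,\|A\|$$
in the range $|s_{ij}|\le2N$ that matters. Maxima and minima preserve these Lipschitz bounds. Both denominators are at least one, and by packing at most $5^d$ of the $\omega_k$ are nonzero. This proves property 3. ∎

The algorithm must find a good move at random, so it needs a whole set of good moves. The next lemma shows that such a set has volume bounded below, however compressed the configuration is.

**Lemma 3.** *For every $\varepsilon>0$ there are $c,C$ such that, for every collision-free $q$, the displacements $w$ with all $|w_i|\le1$ and*
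$$S(h,r+w)\le(1+\varepsilon)S(q)+C$$
*form a set of Lebesgue measure at least $c$.*

*Proof.* Let $\ell=\min(1,\min_x|x|)$, so that $\ell^{-\alpha}\le S+1$. Let $n_\Lambda\ge1$ count the lattice points in the centered ball of radius $1/2$. Covering by balls of radius $1/4$ shows that any unit ball contains at most $Cn_\Lambda$ lattice points. We distinguish two cases, using a small threshold $\theta$.

*Case $n_\Lambda\ell^d<\theta$.* Choose the $w_i$ independently and uniformly in the unit ball. For any $f\ge0$, the expected sum of $f$ over the new separations with $i\ne j$ is at most $Cn_\Lambda\int f$.

Take $a=c_2n_\Lambda^{-1/d}$ with $c_2$ a small constant. With probability at least $3/4$, none of these separations is shorter than $a$. The expected contribution to $S$ of those with length in $[a,1]$ is at most $Cn_\Lambda a^{d-\alpha}\le Cn_\Lambda^{\alpha/d}$. By Markov's inequality, with probability at least $1/2$ the terms with $i\neq j$ contribute at most
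$$Cn_\Lambda^{\alpha/d}\le C\theta^{\alpha/d}(S+1).$$
The terms with $i=j$ are unchanged. Fix $\theta$ so that $C\theta^{\alpha/d}\le\varepsilon$.

*Case $n_\Lambda\ell^d\ge\theta$.* For $\tau<1/4$, the balls of radius $\tau\ell$ about the $n_\Lambda$ lattice points are disjoint and lie in the unit ball. Their total volume is at least $c\theta\tau^d$.

Choose every $w_i$ in this union. After relabeling images, each separation changes by at most $2\tau\ell\le2\tau|x|$. The new value of $S$ is then at most $(1-2\tau)^{-\alpha}(S+n(2))$. Take $\tau$ small and use Lemma 1. ∎

**Lemma 4.** *There are $\kappa\in(0,1)$ and $c,R,C$ such that, for every collision-free $q$, the pairs $(A,w)$ with $A$ symmetric, norm at most $R$, and*
$$\Phi(T_{A,w}q)\le(1-\kappa)\Phi(q)+C$$
*form a set of Lebesgue measure at least $c$.*

*Proof.* Fix a small $t>0$. Take $A=tA^Y+A'$ with $A'$ symmetric and $\|A'\|\le t^2$, and first take $w=tv^Y$. A separation becomes $x'=e^Ax+w_i-w_j$.

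By Lemma 2, $x'=(1+t)x+O(t^2|x|)$ when $|x|\le1$, and $x'=x+O(t|x|)$ otherwise. For $t$ small enough, the new configuration satisfies
$$S'\le(1+t/2)^{-\alpha}S+2^\alpha n(2),\qquad V'=Ve^{\operatorname{tr}A}\le(1-t/2)V+C .$$

For each $A'$, add to $w$ the displacements supplied by Lemma 3, with $\varepsilon$ small compared with $t$. Since $\alpha>2$ and $n(2)=o(S)$, the final value of $S$ is at most $(1-t/2)S+C$. Lemma 1 gives the stated inequality with $\kappa=t/4$. Fubini's theorem gives the bound on the measure. ∎

## APPENDIX B: CONVERGENCE OF THE ALGORITHM

We use Harris' theorem in the form given by Hairer and Mattingly [26]. We repeat their short argument because Theorem 3 needs two different weights.

**Lemma 5.** *Let $Q$ be a Markov kernel and let $\Theta,\Theta'\ge1$ satisfy $Q\Theta'\le\lambda\Theta+C_1$ with $\lambda<1$. Suppose that $\|Q(z,\cdot)-Q(z',\cdot)\|_1\le2-2a$, with $a>0$, whenever $\Theta(z)+\Theta(z')\le4C_1/(1-\lambda)$. Put $\theta=a/(2C_1)$. Then there is $\rho<1$, depending only on $\lambda,C_1,a$, such that*
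$$\|\sigma Q\|_{1+\theta\Theta'}\le\rho\,\|\sigma\|_{1+\theta\Theta}$$
*for every $\sigma$ of total mass zero.*

*Proof.* Put $\Sigma=\Theta(z)+\Theta(z')$. Below the threshold, $\|Q(z,\cdot)-Q(z',\cdot)\|_{1+\theta\Theta'}$ is at most $2-a+\theta\lambda\Sigma$. Above it, the same norm is at most $2+\theta(1+\lambda)\Sigma/2$. In both ranges it is at most $\rho(2+\theta\Sigma)$ for a fixed $\rho<1$. Integrate over the product of the positive and negative parts of $\sigma$, divided by their common mass. ∎

We also need one consequence of the cap.

**Density bound.** Consider the map from the velocity after step 1 to the displacement $(\Delta tA,w)$ of Eq. (6). It is a composition of three diffeomorphisms, coming from (a), (b) and (c). It depends on $q$ and $P$ only through the parameter $\tilde F$, smoothly, and $\tilde F$ ranges over a compact ball. Thus, for bounded initial $|\xi|$, the proposed displacement has a density bounded below on each bounded set, *uniformly in $q$ and $P$*. For displacements in a bounded set, the proposed outgoing velocity is also uniformly bounded.

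**Lemma 6.** *There is $b_0>0$ such that, for $0<b\le b_0$, the function $\Theta=e^{bH}$ satisfies $Q_P\Theta\le\lambda\Theta+C$ with $\lambda<1$. The constants are uniform in $P$ and in $b$ bounded away from zero.*

*Proof.* Let $s=b/\beta\le1/2$ and $D=\dim\Xi$. Denote the operators of steps 1 and 2 by $O$ and $M$, so that $Q_P=OMO$.

In an orthonormal coordinate with damping factor $a\in(0,1)$, a Gaussian integral gives
$$\mathbb E\,e^{b\xi'^2/2}=[1-s(1-a^2)]^{-1/2}\exp\frac{ba^2\xi^2}{2[1-s(1-a^2)]}.$$
Let $\vartheta>0$ be the smaller of the two values of $(1-a^2)/(1+a^2)$. It follows that
$$O\Theta\le e^{Ds-b\vartheta K}\,\Theta .$$
If a proposal raises $H$ by $\Delta\ge0$, then
$$\frac{M\Theta}{\Theta}=1+e^{-\beta\Delta}(e^{b\Delta}-1)\le1+b\Delta e^{-(\beta-b)\Delta}\le1+s.$$
Hence $M\Theta\le e^s\Theta$ always, and
$$Q_P\Theta\le e^{(2D+1)s-b\vartheta K}\,\Theta .\tag{10}$$
For $K\ge K_0:=(2D+2)/(\beta\vartheta)$, this gives $Q_P\Theta\le e^{-s}\Theta$. Note that $K_0$ does not depend on $b$.

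Now let $K\le K_0$. By Lemma 4 and the density bound, step 1 lands with probability at least $c_1$ in a set from which the proposal has $H\le(1-\kappa)\Phi+C$. These constants do not depend on $b$ either. If $\Phi$ exceeds a fixed $\Phi_0$, such a proposal lowers $H$ and is accepted.

On this event, the value of $\Theta$ just after step 1 is at least $e^{b\Phi}\ge e^{-bK_0}\Theta(z)$. Separating the event from its complement gives
$$Q_P\Theta\le e^{(D+1)s}\big(e^{Ds}-c_1e^{-s\beta K_0}\big)\Theta+C\Theta^{1-\kappa}.$$
The coefficient of $\Theta$ tends to $1-c_1$ as $s\to0$. Choose $b_0$ so that it is at most $1-c_1/2$, and use $C\Theta^{1-\kappa}\le c_1\Theta/4+C'$.

In the remaining region, $K\le K_0$ and $\Phi\le\Phi_0$, Eq. (10) bounds $Q_P\Theta$ by a constant. ∎

**Lemma 7.** *On $\tilde X$, consider either seven steps of the algorithm, at any pressures in $[P_-,P_+]$, or two time units of the dynamics of Theorem 1. There is a state $z^*$ with the following property. For every compact $\mathcal C\subset\tilde X$ and every $g\in SL(d,\mathbb Z)$, the laws started from $\mathcal C$ all dominate a common positive multiple of Lebesgue measure on a neighborhood of $z^*g$.*

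*Proof for the algorithm.* We prove this for an arbitrary target state $(q^*,\xi^*)$, with cell $h^*$. The dynamics is treated in Appendix C.

Let $\mathsf D$ be diagonal with distinct positive entries. On pairs of positive definite symmetric matrices, the product $(S_1,S_2)\mapsto S_2S_1$ has derivative $\delta S_2+\mathsf D\,\delta S_1$ at $(I,\mathsf D)$. This derivative is onto the space of all matrices, as one sees by considering the entries $ab$ and $ba$ together.

Ballantine's theorem [27] states that every real matrix of positive determinant is a product of five positive definite symmetric matrices. So, for any $h$, we can write $h^*=e^{A_7}\cdots e^{A_1}h$ with the $A_l$ symmetric, at a point where this map is a submersion.

Choose $w_1,\dots,w_7$ so that the intermediate configurations are collision-free and the last is $q^*$. Because $w_7$ translates the final positions freely, the map
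$$(A_l,w_l)_{l\le7}\mapsto T_{A_7,w_7}\cdots T_{A_1,w_1}q$$
is also a submersion there.

Near this path, the density bound applies and the acceptance probabilities are bounded below. Step 3 gives each outgoing velocity a density bounded below on bounded sets. The inverse function theorem now gives the required lower bound near $(q^*,\xi^*)$, uniformly for initial states near $(q,\xi)$. Cover $\mathcal C$ by finitely many such neighborhoods. ∎

*Proof of Eq. (7).* Lemma 6 gives the drift condition of Lemma 5 for $Q_P^7$, with $\Theta'=\Theta=e^{bH}$. Sublevel sets are compact by Lemma 1, uniformly in $P$, so Lemma 7 gives the overlap condition. Iterate Lemma 5 on $\sigma=\delta_z-\mu_P$, using the invariance of $\mu_P$ and $\int e^{bH}d\mu_P\le C$. Lemma 6 controls the remaining steps, of which there are at most six. ∎

## APPENDIX C: CONVERGENCE OF THE LANGEVIN DYNAMICS

*Lyapunov function.* Along $Y$, short separations dilate at unit rate, and all others satisfy $|\dot x|\le C|x|$. Lemmas 1 and 2 therefore give
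$$D_Y\Phi\le-\tfrac12\alpha c_0S+o(S)-PV+C\le-\Phi+C .$$
Let $\Theta=H-\varepsilon\langle\xi,Y\rangle+C_0$, with $C_0$ large enough that $\Theta\geq1$ and $\Theta$ is comparable to $1+H$. The process $Y(q_t)$ is absolutely continuous. By Itô's formula and Eq. (4), the drift of $\Theta$ is
$$-\langle\xi,\Gamma\xi\rangle+\beta^{-1}\operatorname{tr}\Gamma+\varepsilon D_Y\Phi-\varepsilon\langle B-\Gamma\xi,Y\rangle-\varepsilon\langle\xi,\dot Y\rangle .$$
The last two terms are at most $C\varepsilon(1+|\xi|^2)$. For small $\varepsilon$, the drift is thus at most $-c\Theta+C$. Stopping on the compact sublevel sets shows that the solution never explodes or collides, and that
$$\mathbb E\,\Theta(z_t)\le e^{-ct}\Theta(z)+C .\tag{11}$$

*Invariance.* Let $\mathcal L$ be the generator. The conservation properties in Sec. II and the Gaussian velocity law give $\int\mathcal Lf\,d\mu_P=0$ for smooth, compactly supported $f$. The martingale problem is well posed, since the coefficients are smooth and there is no explosion. Under these two conditions, Echeverría's theorem [28] states that $\mu_P$ is invariant.

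*Proof of Lemma 7 for the dynamics.* The noise spans $\Xi$. Its brackets with the drift give all the fields $D_\xi$, modulo directions in $\Xi$. These fields contain all particle translations and symmetric strains, and commutators of symmetric matrices span the antisymmetric ones. Hörmander's condition therefore holds, and the transition law on $\tilde X$ has a jointly continuous density [29].

Any two states can be joined in unit time by a smooth collision-free solution of Eq. (2). To construct one, choose $A(t)$ piecewise proportional to fixed symmetric matrices. The first and last pieces match the prescribed end values of $A$, and five middle pieces reach the required cell by Ballantine's theorem. Then choose a collision-free path of the scaled positions $h^{-1}r_i$, with the prescribed end positions and velocities. This is possible because collisions have codimension $d\ge2$.

Since the noise spans $\Xi$, such a path solves the associated control system. The support theorem [29] then gives $p_1(z,\mathcal O)>0$ for every $z$ and every nonempty open set $\mathcal O$.

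Choose an open set $\mathcal O$ and a neighborhood $\mathcal N$ of some $z^*$ such that the time-one density is bounded below on $\mathcal O\times\mathcal N$. By symmetry, the same holds on $\mathcal Og\times\mathcal Ng$. The function $p_1(\cdot,\mathcal Og)$ is positive and lower semicontinuous, so it is bounded below on $\mathcal C$. The Chapman–Kolmogorov equation gives the claim at time two. ∎

Theorem 1 now follows by iterating Lemma 5 for $p_2$ on $\delta_z-\mu_P$, with Eq. (11) controlling the intermediate times. ∎

## APPENDIX D: ISOTROPIC VOLUME FLUCTUATIONS

Fix the cell shape and restrict $A$ to multiples of $I$. Replace $F$ and $B$ by their orthogonal projections, take $m=dV\,dr$, and identify states only under particle wrapping. Equation (4) and the divergence identities are unchanged, as are Lemmas 1 and 3.

In Lemma 2, choose $V_0$ so that all nonzero lattice vectors are longer than $10N$ when $V\ge V_0$. Let $s_{ij}$ be the minimum-image separation vector, and define vectors $y_i$ by Eq. (9). The same argument gives $y_i-y_j=x$ whenever $|x|\le1$. The field
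$$Y=(0,I)+2\zeta(V)\,(y_1,\dots,y_N,-I)$$
then has properties 1–3.

In Lemma 7 and Appendix C, a single scalar strain reaches any volume, so neither commutators nor Ballantine's theorem is needed. The remaining proofs of Theorems 1–3 apply unchanged.
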